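\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NE}{\mathrm{NE}}

\title{Satisficing and Evolutionary Fragility:\\
A Short Proof of a Theorem of He and Libgober}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of He and Libgober's theorem on when a
correctly specified society can be invaded only by agents who draw
inferences. Our entrant fits the outcome of her matches against residents
exactly and assigns one aspiration payoff to every other strategy profile.
She is content only when she earns the best commitment payoff. The argument
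needs no perturbation of the model, no Stackelberg identifiability, and no
uniqueness assumptions. It also covers games with tied best responses in
which the original entrant fails to invade. We show by example that the part
of the theorem about dogmatic entrants requires situation identifiability,
which the original proof uses implicitly.
\end{abstract}

\section{Introduction}

People who hold a wrong model of the world still learn from what they see,
and what they learn changes how they play. In a game this can be profitable,
because opponents adjust to the mistake.

Can a mistake that responds to data succeed where every fixed mistake fails?
\citet[Theorem 1]{HL}, henceforth HL, show that it can. We give a simpler
proof of their theorem, based on a different invading model. The proof is
self-contained and appears in full in Appendix \ref{app:main}.

\subsection{Summary of the Theorem}

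Correctly specified residents and a small group of entrants are matched to
play a finite symmetric game. The game depends on an unobserved
\emph{situation}. Each group has a \emph{model}, which is a set of
conjectures about the game, and best responds under the conjectures that fit
its data best. The resident model is \emph{fragile} if equilibria exist and
the entrants earn more in all of them.

The theorem has two parts. If commitment beats the best symmetric Nash
equilibrium in some situation, then one entrant model makes the residents
fragile under every full-support distribution of situations. If a convex-hull
condition holds, then under some full-support distribution no entrant with a
single conjecture does so. When both conditions hold, invasion under that
distribution is possible and requires inference.

\subsection{Exact Fit and Satisficing}

For the first part, HL give the entrant one conjecture per situation, each
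expressing an ``illusion of control.'' These conjectures need not match the
data, so the proof must compare imperfect fits. It perturbs the conjectures
to break every tie in fit. It then uses the uniqueness of Stackelberg
strategies, and of the responses to them, to find what would be played under
a wrong conjecture. Finally, it uses a condition called Stackelberg
identifiability to show that this play would refute the conjecture when the
perturbation is small.

We remove all three steps by giving the entrant one conjecture per situation
\emph{and strategy profile}. The conjecture is exactly right at that profile.
At every other profile it predicts an aspiration payoff just below the best
commitment payoff. Whatever happens in her matches against residents, exactly
one conjecture fits those matches perfectly, and a rare entrant adopts it. She
then wants to deviate precisely when she is earning less than the aspiration
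payoff. This leaves the best commitment payoff as her only equilibrium payoff
against residents.

For the second part we keep HL's idea of separation, and shorten it by working
with finitely many strict inequalities.

Two points about scope deserve mention. First, HL's entrant earns the
Stackelberg payoff with ties broken against her. Under their hypotheses this
can be below the Nash payoff in some situations, and she then fails to invade
under some distributions (Section \ref{sec:example}). Our entrant establishes
the first part as stated, including these cases. Second, HL introduce a finite
strategy space and identifiability before their theorem, but repeat them only
in its first part. We keep finiteness and situation identifiability in both
parts. If the second part is read as dispensing with either one, it is false
(Proposition \ref{prop:needed}).

\subsection{Related Literature}

The framework and the theorem are due to HL, and theirs is the only earlier
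proof we know. Their working paper \citep{HLwp} uses the same illusion of
control, with fragility defined at an entrant share of zero. Their solution
concept builds on \citet{EP}. The value of an observable bias as a commitment
device is a familiar theme in the study of preference
evolution.\footnote{See \citet{DEY} and the survey by \citet{RS}. \citet{HW}
study biased beliefs about opponents, and \citet{FLa} study the selection of
misspecified models in decision problems.}

The ingredients of our entrant are also old. Satisficing goes back to
\citet{Simon}, and the case-based decision maker of \citet{GS95,GS96} values
untried acts at her aspiration level. Beliefs that are right on the path of
play and wrong elsewhere are the basis of self-confirming equilibrium
\citep{FLe}. Our contribution is to combine these ideas in a finite model
whose inference problem can be solved by inspection.

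The role of the follower's tie-breaking is well understood in the theory of
commitment \citep{vSZ}. In particular, it is known that adverse tie-breaking
can leave a leader below a Nash payoff.\footnote{See \citet{Schipper}, who
refers to \citet{BO}.} Our separation step is the nearest-point proof of the
theorem of the alternative, as in \citet[Section 16]{vNM}.

\section{Environment and Fragility Concept}

We recall HL's framework under \emph{strategic certainty}, the setting of
their theorem. Agents then know their opponents' strategies in equilibrium,
so, as in HL's Section 2.4, beliefs concern only the game.

\subsection{Primitives and Models}

The set $\A$ of strategies and the set $\G$ of situations are finite. In
situation $G$, an agent who plays $a$ against $r$ receives a consequence in a
space $\mathbb{Y}$, drawn from a distribution $P_G(a,r)$. (HL write
$F^\bullet(a,r,G)$.) A common utility function on $\mathbb{Y}$ gives her the
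finite expected payoff $u_G(a,r)$.

A \emph{conjecture} is a map $F:\A^2\to\Delta(\mathbb{Y})$, and a \emph{model}
is a set of conjectures. A \emph{singleton} model has one element. The
residents always hold the \emph{minimal correctly specified} model
$\F^\bullet=\{P_G:G\in\G\}$. All distributions have densities with respect to
a common measure. Strategic certainty includes a \emph{support requirement}:
for every conjecture $F$ of either group and all $G,a,r,r'$, the density of
$F(a,r')$ is positive wherever that of $P_G(a,r)$ is.

The misfit of $F$ at a profile $s\in\A^2$ in situation $G$ is the
Kullback-Leibler divergence
\[
K_G(F;s)=D_{KL}\big(P_G(s)\,\|\,F(s)\big)\in[0,\infty],
\]
which is zero if and only if $F(s)=P_G(s)$. \emph{Situation identifiability}
holds if $P_G(s)\ne P_H(s)$ for all profiles $s$ and all $G\ne H$.

\subsection{Equilibrium Zeitgeists}

Let the entrants have model $\F$ and population share $\epsilon\in(0,1)$. In a
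given situation, residents play $n$ against each other and entrants play $c$
against each other. When the groups meet, the entrant plays $a$ and the
resident plays $r$.

\begin{defn}
An \emph{equilibrium zeitgeist} (EZ) specifies, for each situation $G$,
strategies $n,a,r,c\in\A$ and a belief for each group, subject to two
conditions.
\begin{itemize}
\item[(A)] The residents' belief is supported on the minimizers in
$\F^\bullet$ of $(1-\epsilon)K_G(F;n,n)+\epsilon K_G(F;r,a)$. Under this
belief, $n$ is a best response to $n$, and $r$ is a best response to $a$.
\item[(B)] The entrants' belief is supported on the minimizers in $\F$ of
\begin{equation}\label{eq:fit}
(1-\epsilon)K_G(F;a,r)+\epsilon K_G(F;c,c).
\end{equation}
Under this belief, $a$ is a best response to $r$, and $c$ is a best response
to $c$.
\end{itemize}
\end{defn}

Let $R_G$ be the set of profiles $(a,r)$ in which $r$ maximizes
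$u_G(\cdot,a)$. The conjecture $P_G$ has zero misfit, so residents may always
believe it. With that belief, condition (A) says exactly that
\begin{equation}\label{eq:res}
(n,n)\text{ is a Nash equilibrium of }G\qquad\text{and}\qquad(a,r)\in R_G.
\end{equation}
Under situation identifiability every other element of $\F^\bullet$ has
positive misfit, so \eqref{eq:res} holds in every EZ.

\subsection{Evolutionary Fragility of Models}

A group's \emph{fitness} is its objective expected payoff when the situation
is drawn from $q\in\Delta(\G)$ and the opponent is drawn from the population.
In situation $G$, entrants earn $(1-\epsilon)u_G(a,r)+\epsilon u_G(c,c)$ and
residents earn $(1-\epsilon)u_G(n,n)+\epsilon u_G(r,a)$. Indexing strategies
by the situation, the entrants' fitness advantage is therefore
\begin{equation}\label{eq:gap}
\sum_{G\in\G}q_G\big[u_G(a_G,r_G)-u_G(n_G,n_G)\big]+O(\epsilon).
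\end{equation}
The error term is uniform over EZs because payoffs are bounded.

\begin{defn}
The model $\F^\bullet$ is \emph{evolutionarily fragile} against $\F$ under $q$
if, for all sufficiently small $\epsilon>0$, an EZ exists and the entrants'
fitness advantage is strictly positive in every EZ.
\end{defn}

\subsection{Payoff Benchmarks}

Suppose each situation has a symmetric Nash equilibrium in $\A^2$, and let
$v_G^{\NE}$ be the highest payoff of such an equilibrium in $G$. Define
\[
\bar v_G=\max_{a\in\A}\ \min_{r:(a,r)\in R_G}u_G(a,r),
\qquad
w_G=\max_{(a,r)\in R_G}u_G(a,r).
\]
The first is HL's Stackelberg payoff, with ties broken against the leader. The
second breaks ties in her favor, and we call it the \emph{best commitment
payoff}. Clearly $w_G\ge\bar v_G$. Also $w_G\ge v_G^{\NE}$, since $R_G$
contains every Nash equilibrium.

A singleton model induces one best-response correspondence
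$b:\A\rightrightarrows\A$ for all situations. For any correspondence $b$, the
worst equilibrium payoff against a rational opponent is
\[
v_G^b=\min\{u_G(a,r):(a,r)\in R_G,\ a\in b(r)\},
\]
with $v_G^b=-\infty$ if the set is empty. We write $v^{\NE}$, $\bar v$, $w$
and $v^b$ for the vectors indexed by $G$.

\section{Illustrative Example}\label{sec:example}

There are two situations and three strategies. The consequence is a prize
worth $10$ or nothing, so an expected payoff determines the distribution of
consequences. The row player's expected payoffs are
\[
\begin{array}{c|ccc}
G_1&x&y&z\\\hline
x&3&1&1\\
y&3&2&2\\
z&1&1&1
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
G_2&x&y&z\\\hline
x&5&4&4\\
y&4&4&7\\
z&4&6&4
\end{array}
\]
The profiles in $R_{G_1}$ are $(x,x),(x,y),(y,y),(z,y)$, with payoffs
$3,1,2,1$. Those in $R_{G_2}$ are $(x,x),(y,z),(z,y)$, with payoffs $5,7,6$.
Hence $v^{\NE}=(3,5)$, $\bar v=(2,7)$ and $w=(3,7)$. We make two observations.

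\medskip\noindent\textbf{(1) The illusion of control can fail to invade.}
The example meets every hypothesis of the first part of HL's theorem. In each
situation $y$ is the unique Stackelberg strategy and has a unique best
response. Both of HL's identifiability conditions hold, because no
distribution of consequences occurs in both situations. Their entrant always
plays $y$ and earns $(2,7)$ against residents, who can earn $(3,5)$ among
themselves. So the residents are not fragile against her when $q_{G_1}>2/3$.
HL's comparison of fitness relies on $\bar v\ge v^{\NE}$, which fails here
because of the tie in the first column of $G_1$.

\medskip\noindent\textbf{(2) A satisficing entrant invades.}
Consider a rare entrant who predicts correctly the consequences of the profile
she plays against residents. She values all other profiles at $2.5$ if those
consequences come from the first table, and at $6.5$ if they come from the
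second. The only profile in $R_{G_1}$ from which she does not want to deviate
is $(x,x)$, and the only one in $R_{G_2}$ is $(y,z)$. She earns $(3,7)$ and
invades under every full-support distribution.

\section{Invasion With and Without Inference}

\subsection{Which Entrants Can Defeat Rationality?}

The satisficing entrant works in general. The following is HL's theorem, with
weaker hypotheses in the first part.

\begin{thm}\label{thm:main}
Let $\A$ and $\G$ be finite, let every situation have a symmetric Nash
equilibrium, and let situation identifiability hold.
\begin{enumerate}
\item Suppose $v_G^{\NE}<w_G$ for some $G$, as is the case if
$v_G^{\NE}<\bar v_G$. Then there is a finite model $\hat\F$ against which
$\F^\bullet$ is evolutionarily fragile under every full-support
$q\in\Delta(\G)$.
\item Suppose no convex combination of the vectors $v^b$ is at least $v^{\NE}$
in every coordinate. Then there is a full-support $q\in\Delta(\G)$ under which
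$\F^\bullet$ is not evolutionarily fragile against any singleton model.
\end{enumerate}
\end{thm}

The proof shows that rare adherents of $\hat\F$ earn exactly $w_G$ against
residents, in every situation and every EZ. By \eqref{eq:res}, no entrant
model can earn more in those matches. HL's Example 1 shows that the conditions
of the two parts can hold together.

\subsection{Which Hypotheses Does the Second Part Need?}

Our proof of Part 2 uses situation identifiability once, to show that no EZ
exists when some $v_G^b$ equals $-\infty$. Without identifiability, it still
gives the conclusion for all singleton models with finite $v^b$. HL's proof
makes the same nonexistence claim. That claim needs a hypothesis, because
residents who cannot identify the situation may choose a response that is
rational in none of them.

\begin{prop}\label{prop:needed}
Part 2 of Theorem \ref{thm:main} becomes false if either (a) situation
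identifiability or (b) the finiteness of $\A$ is dropped. This is so even when
Stackelberg strategies and all rational best responses are unique.
\end{prop}

\section{Concluding Discussion}

Enlarging the entrant's model makes it easier to analyze. Once every possible
experience against residents has its own exact explanation, the entrant's
belief can be read off from play, and her incentives reduce to comparing one
payoff with an aspiration level.

The price is a model with up to $|\G|\,|\A|^2$ conjectures, where HL use
$|\G|$, and the loss of their illusion-of-control interpretation. Our argument
also relies on each group using a single strategy in each kind of match, as
the definition of an EZ requires. We make no claim that a learning process
converges to these equilibria.

\begin{thebibliography}{99}\small

\bibitem[Ba\c{s}ar and Olsder(1999)]{BO}
Ba\c{s}ar, T. and G. J. Olsder (1999): \emph{Dynamic Noncooperative Game
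Theory}, 2nd ed., SIAM.

\bibitem[Dekel, Ely, and Yilankaya(2007)]{DEY}
Dekel, E., J. C. Ely, and O. Yilankaya (2007): ``Evolution of Preferences,''
\emph{Review of Economic Studies}, 74, 685--704.

\bibitem[Esponda and Pouzo(2016)]{EP}
Esponda, I. and D. Pouzo (2016): ``Berk--Nash Equilibrium: A Framework for
Modeling Agents with Misspecified Models,'' \emph{Econometrica}, 84,
1093--1130.

\bibitem[Fudenberg and Lanzani(2023)]{FLa}
Fudenberg, D. and G. Lanzani (2023): ``Which Misspecifications Persist?''
\emph{Theoretical Economics}, 18, 1271--1315.

\bibitem[Fudenberg and Levine(1993)]{FLe}
Fudenberg, D. and D. K. Levine (1993): ``Self-Confirming Equilibrium,''
\emph{Econometrica}, 61, 523--545.

\bibitem[Gilboa and Schmeidler(1995)]{GS95}
Gilboa, I. and D. Schmeidler (1995): ``Case-Based Decision Theory,''
\emph{Quarterly Journal of Economics}, 110, 605--639.

\bibitem[Gilboa and Schmeidler(1996)]{GS96}
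Gilboa, I. and D. Schmeidler (1996): ``Case-Based Optimization,'' \emph{Games
and Economic Behavior}, 15, 1--26.

\bibitem[He and Libgober(2023)]{HLwp}
He, K. and J. Libgober (2023): ``Evolutionarily Stable (Mis)specifications:
Theory and Applications,'' arXiv:2012.15007, version of February 2023.

\bibitem[He and Libgober(2025)]{HL}
He, K. and J. Libgober (2025): ``Misspecified Learning and Evolutionary
Stability,'' \emph{Journal of Economic Theory}, article 106082;
arXiv:2509.16067. Our references are to the arXiv text.

\bibitem[Heller and Winter(2020)]{HW}
Heller, Y. and E. Winter (2020): ``Biased-Belief Equilibrium,'' \emph{American
Economic Journal: Microeconomics}, 12(2), 1--40.

\bibitem[Robson and Samuelson(2011)]{RS}
Robson, A. J. and L. Samuelson (2011): ``The Evolutionary Foundations of
Preferences,'' in \emph{Handbook of Social Economics}, vol. 1, Elsevier.

\bibitem[Schipper(2015)]{Schipper}
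Schipper, B. C. (2015): ``Strategic Teaching and Learning in Games,''
arXiv:1504.06341.

\bibitem[Simon(1955)]{Simon}
Simon, H. A. (1955): ``A Behavioral Model of Rational Choice,''
\emph{Quarterly Journal of Economics}, 69, 99--118.

\bibitem[von Neumann and Morgenstern(1944)]{vNM}
von Neumann, J. and O. Morgenstern (1944): \emph{Theory of Games and Economic
Behavior}, Princeton University Press.

\bibitem[von Stengel and Zamir(2010)]{vSZ}
von Stengel, B. and S. Zamir (2010): ``Leadership Games with Convex Strategy
Sets,'' \emph{Games and Economic Behavior}, 69, 446--457.

\end{thebibliography}

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proofs of Results in the Main Text}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\textit{Part 1:} The hypothesis implies $|\A|\ge2$. Call the finitely many
$P_H(t)$ and $u_H(t)$, for $H\in\G$ and $t\in\A^2$, the \emph{true}
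distributions and payoffs. Let $\underline u$ be the least true payoff.

\medskip\noindent\textbf{The model.}
If $w_G>\underline u$, choose $\alpha_G$ strictly between $w_G$ and the next
lower true payoff. As $\alpha_G$ lies strictly between the least and greatest
true payoffs, it is the expected payoff of a mixture $M_G$ that puts positive
weight on every true distribution. For each $s\in\A^2$, define
\[
F_{G,s}(t)=
\begin{cases}
P_G(s)&\text{if }t=s,\\
M_G&\text{if }t\ne s.
\end{cases}
\]
If $w_G=\underline u$, put $F_{G,s}=P_G$ for all $s$. Let
$\hat\F=\{F_{G,s}:G\in\G,\ s\in\A^2\}$. In every case $F_{G,s}(t)$ is a
mixture with some weight $\lambda>0$ on $P_G(t)$. So $F_{G,s}$ inherits the
support requirement from $P_G$, and $K_G(F_{G,s};t)\le\ln(1/\lambda)<\infty$.

\medskip\noindent\textbf{Beliefs.}
Fix $G$, $s=(a,r)$ and $c$. At $s$, the conjecture $F_{G,s}$ predicts
$P_G(s)$. Every other element of $\hat\F$ predicts something else: either
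$P_H(s)$ with $H\ne G$, which differs by identifiability, or some $M_H$, whose
expected payoff is not a true payoff. Hence, as $\epsilon\to0$, the objective
\eqref{eq:fit} tends to zero at $F_{G,s}$ and stays bounded away from zero on
the rest of the finite set $\hat\F$. There are finitely many triples
$(G,s,c)$. So for all small $\epsilon$, and whatever is played, $F_{G,s}$ is
the unique minimizer.

\medskip\noindent\textbf{Behavior.}
Fix such an $\epsilon$ and a situation $G$. By \eqref{eq:res}, the residents'
condition is that $(n,n)$ is a Nash equilibrium and $s=(a,r)\in R_G$.

Suppose $w_G>\underline u$. Against $r$, the entrant expects $u_G(s)$ from $a$
and $\alpha_G$ from every other strategy. So, for $s\in R_G$, the strategy $a$
is a best response if and only if $u_G(s)=w_G$. Such an $s$ exists by the
definition of $w_G$. Given it, $c=a$ is a best response to itself: we have just
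shown this if $r=a$, and if $r\ne a$ the entrant expects $\alpha_G$ from every
response to $a$.

Suppose $w_G=\underline u$. Then every $s\in R_G$ pays $w_G$. Both groups
believe $P_G$, so (A) and (B) hold when everyone plays the same symmetric Nash
strategy.

Thus an EZ exists, and in every EZ the entrants earn $w_G$ against residents in
each $G$. By \eqref{eq:gap}, their advantage is at least
$q\cdot(w-v^{\NE})+O(\epsilon)$. This is positive for small $\epsilon$, since
$w\ge v^{\NE}$, $w\ne v^{\NE}$ and $q$ has full support.

\bigskip\noindent\textit{Part 2:} Let $V$ be the set of vectors $v^b$ with all
coordinates finite. It is a finite set, and it contains $v^b$ for every
constant function $b$. Let $v^*$ minimize
$\sum_G\max\{v_G^{\NE}-v_G,0\}^2$ over $v$ in the convex hull of $V$, and put
$d_G=\max\{v_G^{\NE}-v_G^*,0\}$. By hypothesis $d\ne0$. The objective has
gradient $-2d$ at $v^*$, so the first-order condition gives
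\[
d\cdot v\ \le\ d\cdot v^*\ =\ d\cdot v^{\NE}-\|d\|^2\ <\ d\cdot v^{\NE}
\qquad\text{for all }v\in V.
\]
Add a small positive number to each coordinate of $d$ and normalize. As $V$ is
finite, this yields a full-support $q$ with $q\cdot v<q\cdot v^{\NE}$ for all
$v\in V$.

Suppose $\F^\bullet$ were fragile under $q$ against a singleton model with
best-response correspondence $b$. Take an EZ at a small $\epsilon$. By
identifiability it satisfies \eqref{eq:res}, so $v^b\in V$. In each situation
$G$, keep $c$, replace $(a,r)$ by a profile attaining $v_G^b$, replace $(n,n)$
by a Nash equilibrium attaining $v_G^{\NE}$, and let the residents believe
$P_G$. Condition (A) holds by \eqref{eq:res}, and (B) holds because the
entrants' belief cannot change. In this EZ the entrants' advantage is
$q\cdot(v^b-v^{\NE})+O(\epsilon)$, which is negative for small $\epsilon$.
This contradicts fragility. \qed

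\subsection{Proof of Proposition \ref{prop:needed}}

\textit{Part (a):} Use the prize of Section \ref{sec:example}, with expected
payoffs
\[
\begin{array}{c|ccc}
G_1&x&y&z\\\hline
x&4&5&1\\
y&1&1&5\\
z&1&3&1
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
G_2&x&y&z\\\hline
x&4&1&1\\
y&1&5&5\\
z&1&3&1
\end{array}
\]
The profiles in $R_{G_1}$ are $(x,x),(y,x),(z,y)$, with payoffs $4,1,3$. Those
in $R_{G_2}$ are $(x,x),(y,y),(z,y)$, with payoffs $4,5,3$. So rational best
responses and Stackelberg strategies are unique, and $v^{\NE}=(4,5)$. If
$x\in b(x)$ then $v^b\le(4,4)$, and otherwise $v^b\le(3,5)$. The coordinates of
$v^b$ always sum to at most $8<9$, so the convex-hull condition holds.

Consider the singleton model that predicts payoff $2$ at the four profiles
$(z,x)$, $(x,y)$, $(y,z)$, $(z,z)$, and payoff $1$ elsewhere. In any EZ and
either situation, $c=z$ and $(a,r)$ is one of these four profiles. Under every
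belief, residents answer $x$ with $x$ and answer $z$ with $y$. This forces
$(a,r)=(y,z)$ and $n\ne z$. For $z$ to be a best response to $y$, the
residents must give positive probability to both situations. Both must then
have zero misfit, which excludes $n=y$. So $n=x$.

These strategies do form an EZ when residents give each situation probability
$1/2$. The tables agree at the profiles $(x,x)$ and $(z,y)$ that residents
experience, and under this belief every response to $y$ is worth $3$. In every
EZ, the entrants' advantage is
\[
\big[5(1-\epsilon)+\epsilon\big]-\big[4(1-\epsilon)+3\epsilon\big]
=1-3\epsilon.
\]
Hence $\F^\bullet$ is fragile against this singleton model under every $q$.

\medskip\noindent\textit{Part (b):} Let $\A=\{x,y,z\}\cup\{1,2,\dots\}$. The
consequence is the realized payoff. It is normal with variance $i$ in
situation $G_i$, for $i=1,2$, so situation identifiability holds. Its mean is
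$-2$, with the following exceptions for integers $k\ge1$:
\begin{align*}
&u_{G_1}(x,x)=0,\quad u_{G_1}(y,y)=u_{G_1}(z,z)=-1,\quad u_{G_1}(k,k)=-1/k,\\
&u_{G_2}(x,x)=-1,\quad u_{G_2}(y,y)=0,\quad u_{G_2}(z,k)=1,\quad
u_{G_2}(k,z)=1+1/k.
\end{align*}
Rational best responses are unique, the unique Stackelberg strategies are $x$
and $1$, and $v^{\NE}=(0,0)$. Every $b$ has $v_{G_1}^b\le0$. Equality requires
$x\in b(x)$, and then $v_{G_2}^b\le-1$. So the convex-hull condition holds.

A singleton entrant who regards $k$ as strictly dominant plays $a=c=k$. An EZ
exists, and in every EZ she earns $(-1/k,\,1+1/k)$ against residents. Payoffs
are bounded, so \eqref{eq:gap} applies. For any full-support $q$, the
residents are therefore fragile against her once $k$ is large enough. \qed

\end{document}
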